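\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
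\newcommand{\calS}{\mathcal{S}}
\newcommand{\Spr}{\widetilde{\mathcal{N}}}
\newcommand{\Cov}{\mathsf{C}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the equations of multi-graded coordinate rings of Springer resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multi-graded ring, Springer resolution, Cox ring, base affine space, hyperk\"ahler implosion, affine Grassmannian.}

\begin{abstract}
The Springer resolution of a simply connected semisimple complex group $\bG$ is the multi-graded Proj scheme of the ring of sections of its dominant line bundles. We determine the relations in this ring. Besides the equations of the nilpotent cone and the Pl\"ucker quadrics, one only needs equations that are linear in a single Pl\"ucker vector. We deduce presentations of the Cox rings of the Springer and Grothendieck resolutions. The second one is the ring of functions on $T^*(\bG/\bU)$, so we obtain equations for the universal hyperk\"ahler implosion in all types. For $\SL_n$ we write them in closed form.
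\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multi-graded coordinate rings}

Let $\bG$ be a simply connected semisimple complex algebraic group. Two sets of equations found by Kostant are in constant use in its representation theory. The nilpotent cone $\calN$ is cut out in the Lie algebra $\bg$ by the invariant polynomials without constant term \cite{Ko63}. The ring $A$ of sections of dominant line bundles on the flag variety $\bG/\bB$ is generated by the coordinates of one vector $v_{\varpi_i}$ in each fundamental representation, subject to the quadratic Pl\"ucker relations (see \cite[\S 3.5]{BK05}).

The Springer resolution $\Spr \subset \bG/\bB \times \calN$ has a ring of the same kind,
\[
A_\bu = \bigoplus_{\lambda \text{ dominant}} \Gamma(\Spr, \calO(\lambda)).
\]
It is a quotient of $\calO(\calN) \otimes A$ by a theorem of Broer \cite{Br93}. Mayeux and Riche \cite{MR} prove that $\Spr$ is its Proj scheme in the sense of Brenner--Schr\"oer \cite{BS03}, and they note that an explicit description of this ring is lacking. Arkhipov and Bezrukavnikov \cite{AB09}, whose construction requires generators and relations, work with another ring $A'_\bu$ that has the same Proj scheme. In this paper we find the equations of $A_\bu$.

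Allowing all weights $\lambda$ leads to the Cox ring of $\Spr$. The Cox ring of the Grothendieck resolution is better known: it is the ring of functions on the cotangent bundle of the base affine space $\bG/\bU$. Its spectrum is the universal hyperk\"ahler implosion, introduced for $\SL_n$ in \cite{DKS13}, and it has symplectic singularities \cite{Ga}. Ginzburg and Riche \cite{GR15} found a finite set of generators. To our knowledge the relations were known only for $\SL_2$, where the spectrum is $\C^4$, and for $\SL_3$, where it is the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$ (see \cite{Ji}). We give presentations of both Cox rings for every $\bG$.

\subsection{The equations}

A \emph{covariant} is a $\bG$-equivariant polynomial map $\phi : \bg \to \Hom(V,V')$, where $V,V'$ are $\bG$-modules. Suppose that $V$ and $V'$ are simple of highest weights $\lambda$ and $\mu$ with $\mu \leq \lambda$, and that $\phi(0)=0$. A comparison of weights shows that
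\[
\phi(x)\, v_\lambda = 0
\]
holds in $A_\bu$. Our main result, Theorem~\ref{thm:main}, says that the equations of this form with $\lambda$ \emph{zero or fundamental} generate the kernel of $\calO(\bg) \otimes A \to A_\bu$. In particular, no relation involving two or more Pl\"ucker vectors is needed beyond those of the flag variety.

The proof takes place on the affine Grassmannian of the dual group. There, a relation of degree $\lambda$ becomes a morphism out of the intersection complex $\IC_\lambda$ which kills the standard sheaf of the open Iwahori orbit. Using weights, we show that such a morphism factors through the intersection complexes of the Schubert divisors. Each of these divisors comes, by convolution, from a fundamental Schubert variety. This is why all relations come from fundamental degrees.

On $T^*(\bG/\bU)$ there is one Pl\"ucker vector $v_\gamma$ for each Weyl conjugate $\gamma$ of a fundamental weight. The vectors attached to one Weyl chamber satisfy a deformation of the equations above. The product of two vectors lying in no common chamber is given by a straightening relation. Theorem~\ref{thm:cox} states that this list is complete.

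\begin{rmk}
The rings in \cite{MR} are defined in any characteristic. Our proof uses the decomposition theorem, and we do not know whether Theorem~\ref{thm:main} has an analogue in all good characteristics. Outside type $A$, the coefficients of our equations are specified as covariants, not by closed formulas.
\end{rmk}

\subsection{Contents}

In Section~\ref{sec:cov} we state Theorem~\ref{thm:main} and study the relations in a fixed degree. Section~\ref{sec:Gr} contains the proof of the theorem. The two Cox rings are treated in Section~\ref{sec:cox} (Proposition~\ref{prop:cox-Springer} and Theorem~\ref{thm:cox}). In Section~\ref{sec:SLn} we write down the equations for $\SL_n$ (Corollary~\ref{cor:SLn}).

\subsection{Relations with other works}

\begin{enumerate}
\item The dictionary between covariants on $\calN$ and sheaves on the affine Grassmannian is due to Ginzburg \cite{Gi95}. The ring $A_\bu$ was realized as an Ext-algebra on the affine Grassmannian in \cite{ABG04}; see also \cite{GR15, AR16}. Lemma~\ref{lem:dictionary} is a version of that description. The use of weights in Proposition~\ref{prop:divisors} is modeled on the proof of Koszulity in \cite{BGS96}.
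\item The symmetries used in \S\ref{ss:GG} are the quasi-classical Gelfand--Graev automorphisms of \cite{GR15, GK22}. We recall their construction because we need an exact formula.
\item For $\SL_n$, the ring $\calO(T^*(\bG/\bU))$ has been described as a Hamiltonian reduction \cite{DKS13} and as a Coulomb branch \cite{GW}. In this case our equations for $A_\bu$ have the form of the shuffle equations of \cite{KLMW07}, with the nilpotent operator allowed to vary.
\end{enumerate}

\subsection{Notation and conventions}

We work over $\C$. We fix a maximal torus and a Borel subgroup $\bT \subset \bB \subset \bG$, and let $\bU$ be the unipotent radical of $\bB$. The Lie algebras are $\bt,\bb,\bg,\bu$, the weight lattice is $\bbX$, and the Weyl group is $W$. The set $\fR_+$ of positive roots consists of the weights of $\bu$. It determines the simple roots $\alpha_1,\dots,\alpha_r$, the fundamental weights $\varpi_i$, their sum $\rho$, the dominant weights $\bbX_+$ and the order $\leq$. For $\nu \in \bbX$ we write $V(\nu)$ for the simple module with extremal weight $\nu$, and we fix a nonzero vector $e_\nu \in V(\nu)$ of weight $\nu$. The letters $V,V'$ denote finite-dimensional $\bG$-modules, and $V_\nu$ is a weight space.

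Let $E$ be $0$, $\bu$ or $\bb$. A function $f$ on $\bG \times^{\bU} E$ has \emph{degree $\nu$} if
\[
f([g\tau, \tau^{-1} \cdot y]) = \nu(\tau) f([g,y]) \qquad (g \in \bG,\ y \in E,\ \tau \in \bT).
\]
These functions are the sections of a line bundle $\calO(\nu)$ on $\bG \times^{\bB} E$. (Our signs for roots and for degrees are both opposite to those of \cite{MR}, so the rings are the same.) We have $\Spr = \bG \times^{\bB} \bu$. We write $x$ for the map $[g,y] \mapsto g \cdot y \in \bg$.

An equation between vector-valued functions stands for the family of its coordinates. For $\lambda \in \bbX_+$ we set $v_\lambda(g) = g e_\lambda$. The coordinates of $v_\lambda$ span the component $A_\lambda \cong V(\lambda)^*$ of $A = \calO(\bG/\bU)$. Let $\iota : V(\lambda+\mu) \to V(\lambda) \otimes V(\mu)$ be the embedding sending $e_{\lambda+\mu}$ to $e_\lambda \otimes e_\mu$; its image is the \emph{Cartan component}. Then
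\begin{equation}\label{eqn:cartan}
\iota(v_{\lambda+\mu}) = v_\lambda \otimes v_\mu .
\end{equation}
The Pl\"ucker relations state that each $v_{\varpi_i} \otimes v_{\varpi_j}$ lies in the Cartan component.

\section{Covariants and relations}\label{sec:cov}

\subsection{Covariants}

We denote by $\Cov(V,V')$ the space of covariants $\bg \to \Hom(V,V')$, graded by polynomial degree, and by $\Cov_\calN(V,V')$ the analogous space of maps on $\calN$. By \cite{Ko63}, the first space is a free $\calO(\bg)^\bG$-module of rank $\dim \Hom_\bT(V,V')$, and the second one is its quotient by the invariants of positive degree.

If $\phi \in \Cov(V(\nu),V(\nu))$ and $t \in \bt$, then $\phi(t)$ commutes with $\bT$. Hence there is a polynomial $\phi_\nu$ on $\bt$ such that $\phi(t) e_\nu = \phi_\nu(t) e_\nu$. Equivariance gives $\phi_{w\nu}(wt) = \phi_\nu(t)$ for $w \in W$.

\begin{dfn}
Let $\lambda \in \bbX_+$. A \emph{lowering covariant for $\lambda$} is a homogeneous element of positive degree in $\Cov(V(\lambda),V(\mu))$, for some dominant weight $\mu \leq \lambda$.
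\end{dfn}

\begin{lem}\label{lem:lowering}
Let $\phi$ be a lowering covariant for $\lambda$, and let $t \in \bt$, $y \in \bu$. Then $\phi(t+y) e_\lambda$ equals $\phi_\lambda(t) e_\lambda$ if $\mu=\lambda$, and $0$ if $\mu<\lambda$. In particular, $\phi(x) v_\lambda = 0$ in $A_\bu$.
\end{lem}

\begin{proof}
Expand $\phi(t+y) e_\lambda$ as a polynomial in the root coordinates of $y$. By $\bT$-equivariance the constant term has weight $\lambda$, and all other coefficients have weights $>\lambda$. The weights of $V(\mu)$ are $\leq \mu$, so the claim follows.
\end{proof}

\subsection{The presentation}

We can now state the main result.

\begin{thm}\label{thm:main}
The ring $A_\bu$ is the quotient of $\calO(\calN) \otimes A$ by the relations
\[
\phi(x)\, v_{\varpi_i} = 0,
\]
where $1 \leq i \leq r$ and $\phi$ is a lowering covariant for $\varpi_i$.
\end{thm}

The spaces $\Cov_\calN(V(\varpi_i),V(\mu))$ have finite dimension, so this is a finite list of equations. The proof is completed in \S\ref{ss:proof}.

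\begin{rmk}
The ring $A'_\bu$ of \cite{AB09} is obtained by imposing only the relations $x \cdot v_{\varpi_i}=0$. They do not suffice, even over $\calN$. At a regular nilpotent element $e$, the fiber of $(A_\bu)_{\varpi_i}$ is a line, while the fiber of $(A'_\bu)_{\varpi_i}$ is dual to the kernel of $e$ on $V(\varpi_i)$. For $\SL_4$ and $i=2$ this kernel has dimension $2$.
\end{rmk}

\subsection{Relations in a fixed degree}

We will use two results of Broer \cite[\S 2]{Br93}. For $\lambda \in \bbX_+$,
\begin{gather}
\mathsf{H}^j(\Spr,\calO(\lambda)) = 0 \quad \text{for } j>0, \label{eqn:vanishing}\\
\calO(\calN) \otimes A_\lambda \to (A_\bu)_\lambda \quad \text{is surjective.} \label{eqn:surjective}
\end{gather}
Let $J_\lambda$ be the kernel of \eqref{eqn:surjective}, and set
\[
\Rel_\lambda(V) = (J_\lambda \otimes V)^\bG \subset (\calO(\calN) \otimes A_\lambda \otimes V)^\bG = \Cov_\calN(V(\lambda),V).
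\]
This is the space of those $\phi$ such that $\phi(x) v_\lambda=0$ in $A_\bu$. By complete reducibility, $J_\lambda$ is spanned by the coordinates of the $\phi(x) v_\lambda$ with $\phi \in \Rel_\lambda(V)$, as $V$ varies.

\begin{propo}\label{prop:fixed}
Let $\lambda \in \bbX_+$.
\begin{enumerate}
\item The codimension of $\Rel_\lambda(V)$ in $\Cov_\calN(V(\lambda),V)$ is $\dim V_\lambda$.
\item The $\calO(\calN)$-module $J_\lambda$ is generated by the coordinates of the $\phi(x)v_\lambda$, where $\phi$ is a lowering covariant for $\lambda$. Hence $\Rel_\lambda(V)$ is spanned by compositions $\psi \circ \phi$ with $\phi$ lowering and $\psi$ a covariant.
\end{enumerate}
\end{propo}

\begin{proof}
(1) This is the computation of \cite{He80}. By \eqref{eqn:surjective}, for $V=V(\mu)$ with $\mu \in \bbX_+$ the codimension is the multiplicity of $V(\mu)^*$ in $(A_\bu)_\lambda$. By \eqref{eqn:vanishing} and Bott's theorem this multiplicity is
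\[
\sum_{w \in W} (-1)^{\ell(w)} P\bigl(w(\mu+\rho)-\lambda-\rho\bigr),
\]
where $P$ is Kostant's partition function. This sum is $\dim V(\mu)_\lambda$.

(2) Let $K$ be the kernel of $\calO(\bg) \otimes A_\lambda \to (A_\bu)_\lambda$. It is concentrated in positive polynomial degrees. The Koszul resolution of $\Spr$ in $\bG/\bB \times \bg$, together with \eqref{eqn:vanishing}, gives
\[
K/\bg^* K \cong \Tor_1^{\calO(\bg)}\bigl((A_\bu)_\lambda,\C\bigr) \cong \bigoplus_{k \geq 1} \mathsf{H}^{k-1}\bigl(\bG/\bB, \textstyle\bigwedge^k \mathcal{E} \otimes \calO(\lambda)\bigr),
\]
where $\mathcal{E}$ is the bundle attached to the $\bB$-module $(\bg/\bu)^* \cong \bb$. The bundle $\bigwedge^k \mathcal{E} \otimes \calO(\lambda)$ is filtered by line bundles $\calO(\lambda-\sigma)$, where $\sigma$ is a sum of distinct positive roots. By Bott's theorem, each simple constituent of $K/\bg^*K$ is therefore of the form $V(\mu)^*$, with $\mu$ dominant and
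\[
\mu+\rho = w\lambda + w(\rho-\sigma)
\]
for some $w \in W$ and some such $\sigma$. Since $\rho-\sigma$ is a weight of $V(\rho)$, we get $\mu \leq \lambda$. Thus $K$ is generated by homogeneous submodules $V(\mu)^*$ of positive degree with $\mu \leq \lambda$, which is the first claim. The second one follows by tensoring with $V$ and taking invariants.
\end{proof}

\section{Relations and the affine Grassmannian}\label{sec:Gr}

\subsection{The Satake category}

Let $\check\bG$ be the complex Langlands dual group of $\bG$, and let $\Gr$ be its affine Grassmannian. For $\lambda \in \bbX_+$, let $\Gr^\lambda$ be the $\check\bG[[z]]$-orbit of the point $z^\lambda$, let $d_\lambda$ be its dimension, and let $\IC_\lambda$ be the intersection complex of its closure. The parity of $d_\lambda$ is constant on each connected component of $\Gr$.

We take morphisms in the ordinary (nonequivariant) constructible derived category with coefficients in $\C$, and write $\Hom^n(\calF,\calG) = \Hom(\calF,\calG[n])$. Let $\calS$ be the geometric Satake equivalence \cite{Gi95, MV07}, so that $\calS(V(\lambda)) = \IC_\lambda$. The tensor category of $\bG$-modules acts on the derived category by the convolution functors $(-) \star \calS(V)$. We will use the following known facts.

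\begin{enumerate}
\item[(S1)] There are isomorphisms
\[
\calS : \Cov_\calN(V,V') \xrightarrow{\sim} \bigoplus_n \Hom^n(\calS(V),\calS(V'))
\]
which double degrees. They extend the Satake equivalence, respect composition, and satisfy $\calS(\phi \otimes \id) = \calS(\phi) \star \id$. See \cite{Gi95, ABG04, AR15}. This is also what the monoidal equivalence of \cite[Theorem~5]{BF08} gives after forgetting equivariance.
\item[(S2)] The stalks and costalks of $\IC_\lambda$ lie in degrees congruent to $d_\lambda$ modulo $2$. At a point of $\Gr^\lambda$, the stalk and the costalk of $\calS(V)$ both have total dimension $\dim V_\lambda$. See \cite{KL80, Lu83}.
\item[(S3)] As a Hodge module, $\IC_\lambda$ is pure of weight $d_\lambda$, and so are its stalks and costalks. This is the purity theorem of \cite{KL80}; it holds because loop rotation contracts transversal slices.
\end{enumerate}

Mixed Hodge modules \cite{Sa90} enter only through their weights. If $\calF$ has weights $\leq a$ and $\calG$ has weights $\geq b$, the space $\Hom^n(\calF,\calG)$ of morphisms between the underlying complexes has a functorial mixed Hodge structure, with weights $\geq n+b-a$.

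\subsection{Iwahori orbits}

Fix an Iwahori subgroup of $\check\bG[[z]]$. Its orbits in $\Gr^\lambda$ are affine spaces. They are the preimages of the Bruhat cells under the projection from $\Gr^\lambda$ to the partial flag variety $\check\bG \cdot z^\lambda$. There is one open orbit $O_\lambda$. The orbits of codimension one are labeled by the set
\[
I(\lambda) = \{ i : \langle \lambda,\alpha_i^\vee\rangle > 0\},
\]
and we denote their closures in $\Gr$ by $D_{\lambda,i}$.

To specify the labeling, let $i \in I(\lambda)$ and $\nu = \lambda - \varpi_i$. There is a $\check\bG[[z]]$-equivariant map $q : \Gr^\lambda \to \Gr^{\varpi_i}$ sending $z^\lambda$ to $z^{\varpi_i}$. It is smooth with connected fibers of dimension $d_\nu$, and
\[
D_{\lambda,i} \cap \Gr^\lambda = q^{-1}(D_{\varpi_i,i} \cap \Gr^{\varpi_i}).
\]
The convolution map $\overline{\Gr^{\varpi_i}} \,\widetilde\times\, \overline{\Gr^\nu} \to \overline{\Gr^\lambda}$ is an isomorphism over $\Gr^\lambda$, where it identifies the first projection with $q$. For $\calF$ supported on $\overline{\Gr^{\varpi_i}}$ we therefore have a functorial isomorphism
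\begin{equation}\label{eqn:convolution}
(\calF \star \IC_\nu)_{|\Gr^\lambda} \cong q^*(\calF_{|\Gr^{\varpi_i}})[d_\nu].
\end{equation}

Let $\Delta_\lambda$ be the extension by zero of $\C_{O_\lambda}[d_\lambda]$. It is perverse because $O_\lambda$ is affine. We denote by $\pi_\lambda : \Delta_\lambda \to \IC_\lambda$ the canonical surjection.

\begin{lem}\label{lem:parity}
Let $\lambda,\mu \in \bbX_+$ and $n \in \mathbb{Z}$. The space $\Hom^n(\IC_\lambda,\IC_\mu)$ is pure of weight $n+d_\mu-d_\lambda$, and composition with $\pi_\lambda$ maps it onto $\Hom^n(\Delta_\lambda,\IC_\mu)$.
\end{lem}

\begin{proof}
We can assume that the two orbits lie in the same component of $\Gr$. The complex $\IC_\lambda$ is an iterated extension of the complexes $j_{Z!}j_Z^*\IC_\lambda$, where $j_Z$ is the embedding of an Iwahori orbit $Z$. The first of them is $\Delta_\lambda$. By adjunction,
\[
\Hom^n(j_{Z!}j_Z^*\IC_\lambda,\IC_\mu) = \Hom^n(j_Z^*\IC_\lambda, j_Z^!\IC_\mu).
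\]
Both complexes on the right have constant cohomology sheaves on the affine space $Z$. So this space vanishes for odd $n$ by (S2), and it is pure of weight $n+d_\mu-d_\lambda$ by (S3). All connecting maps in the associated long exact sequences are therefore zero, and both claims follow.
\end{proof}

\begin{lem}\label{lem:dictionary}
An element $\phi \in \Cov_\calN(V(\lambda),V)$ belongs to $\Rel_\lambda(V)$ if and only if $\calS(\phi) \circ \pi_\lambda = 0$.
\end{lem}

\begin{proof}
By (S1) and Lemma~\ref{lem:parity}, the map
\[
\Cov_\calN(V(\lambda),V) \to \bigoplus_n \Hom^n(\Delta_\lambda,\calS(V)), \qquad \phi \mapsto \calS(\phi) \circ \pi_\lambda,
\]
is surjective. Its target has dimension $\dim V_\lambda$ by (S2). So its kernel has the same finite codimension as $\Rel_\lambda(V)$, by Proposition~\ref{prop:fixed}(1), and it is enough to show that the kernel contains $\Rel_\lambda(V)$.

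In view of Proposition~\ref{prop:fixed}(2), we only need to check that $\Hom^n(\Delta_\lambda,\IC_\mu)=0$ for $n>0$ and $\mu \leq \lambda$. If $\mu<\lambda$, the support of $\IC_\mu$ does not meet $O_\lambda$. If $\mu=\lambda$, the space is $\mathsf{H}^n(O_\lambda,\C)=0$.
\end{proof}

\subsection{Factorization through divisors}

The next statement is the key step. It says that Schubert varieties of codimension at least two contribute no new relations.

\begin{propo}\label{prop:divisors}
Let $\lambda \in \bbX_+$.
\begin{enumerate}
\item For $i \in I(\lambda)$, the space $\Hom^1(\IC_\lambda,\IC(D_{\lambda,i}))$ has dimension $1$. A generator $\epsilon_{\lambda,i}$ is nonzero on the stalk at a general point of $D_{\lambda,i}$.
\item Let $f : \IC_\lambda \to \calS(V)[n]$ satisfy $f \circ \pi_\lambda=0$. Then there are morphisms $f_i : \IC(D_{\lambda,i})[1] \to \calS(V)[n]$ such that
\[
f = \sum_{i \in I(\lambda)} f_i \circ \epsilon_{\lambda,i}.
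\]
\end{enumerate}
\end{propo}

\begin{proof}
Set $d=d_\lambda$ and $\calK = \ker(\pi_\lambda)$, so that we have a distinguished triangle
\[
\calK \to \Delta_\lambda \to \IC_\lambda \xrightarrow{\partial} \calK[1].
\]
The mixed Hodge module $\Delta_\lambda$ has weights $\leq d$, and it has no nonzero quotient supported outside $O_\lambda$. Hence its quotient of weight $d$ is $\IC_\lambda$, and $\calK$ has weights $\leq d-1$. Let $\calK' \subset \calK$ be the part of weights $\leq d-2$. The perverse sheaf $\calK/\calK'$ is semisimple. It is a sum of sheaves $\IC(\overline Z)$, for Iwahori orbits $Z \neq O_\lambda$ in $\overline{\Gr^\lambda}$.

Let us determine which orbits occur. Let $Z \neq O_\lambda$ be an orbit in $\overline{\Gr^\lambda}$, of dimension $m$. Since $\Hom^n(\Delta_\lambda,\IC(\overline Z))=0$ for all $n$, the map $\partial$ induces an isomorphism
\begin{equation}\label{eqn:ext1}
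\Hom(\calK,\IC(\overline Z)) \cong \Hom^1(\IC_\lambda,\IC(\overline Z)).
\end{equation}
A nonzero morphism $\calK \to \IC(\overline Z)$ is surjective, so it stays nonzero on the complement of $\overline Z \smallsetminus Z$. There it amounts to a morphism $\calK_{|Z} \to \C_Z[m]$. The complex $\calK_{|Z} = (\IC_\lambda)_{|Z}[-1]$ lives in degrees $\leq -m$, so this morphism is determined by its effect on cohomology in degree $-m$. The dimension of \eqref{eqn:ext1} is therefore at most the rank of
\[
\mathcal{H}^{-m-1}(\IC_\lambda)_{|Z}.
\]

Suppose that $Z \subset \Gr^\mu$ with $\mu<\lambda$. The stalks of $\IC_\lambda$ on $\Gr^\mu$ lie in degrees $<-d_\mu$. By (S2) they lie in degrees $\leq -d_\mu-2 \leq -m-2$, so the rank is $0$. If $Z \subset \Gr^\lambda$, the rank is $1$ when $m=d-1$ and $0$ otherwise. Thus only the divisors $D_{\lambda,i}$ can occur, each at most once.

Near a general point of $D=D_{\lambda,i}$, the variety $\overline{\Gr^\lambda}$ is smooth and $O_\lambda$ is the complement of the smooth divisor $D$. There $\calK = \C_D[d-1]$, which has weight $d-1$, and $\partial$ is an isomorphism on stalks at points of $D$. We conclude that
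\[
\calK/\calK' \cong \bigoplus_{i \in I(\lambda)} \IC(D_{\lambda,i}).
\]
This also proves (1), and shows that we can take for $\epsilon_{\lambda,i}$ the components of the composition $\IC_\lambda \to \calK[1] \to (\calK/\calK')[1]$.

To prove (2) we can assume that $\calS(V)=\IC_\mu$. Set $w = n+d_\mu-d$. The morphism $f$ lies in the image of
\[
\partial^* : \Hom^{n-1}(\calK,\IC_\mu) \to \Hom^n(\IC_\lambda,\IC_\mu).
\]
The target is pure of weight $w$ by Lemma~\ref{lem:parity}. Morphisms of mixed Hodge structures are strict, so $f=\partial^*(g)$ for some $g$ in the part of weights $\leq w$. On the other hand, $\Hom^{n-1}(\calK',\IC_\mu)$ has weights at least
\[
(n-1)+d_\mu-(d-2) = w+1.
\]
Hence $g$ restricts to zero on $\calK'$. It therefore factors through $\calK/\calK'$, which proves~(2).
\end{proof}

\begin{lem}\label{lem:convolution}
Let $i \in I(\lambda)$ and $\nu=\lambda-\varpi_i$. Then $\epsilon_{\lambda,i}$ factors through the composition
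\[
\IC_\lambda \xrightarrow{\calS(\iota)} \IC_{\varpi_i} \star \IC_\nu \xrightarrow{\epsilon_{\varpi_i,i} \star \id} \IC(D_{\varpi_i,i}) \star \IC_\nu[1].
\]
\end{lem}

\begin{proof}
The complex $\IC(D_{\varpi_i,i}) \star \IC_\nu$ is supported on $\overline{\Gr^\lambda}$. By the decomposition theorem \cite{BBD82} it is a direct sum of shifted simple perverse sheaves. By \eqref{eqn:convolution}, it has the same restriction to $\Gr^\lambda$ as $\IC(D_{\lambda,i})$. So it has a projection $p$ onto a summand $\IC(D_{\lambda,i})$, and $p$ is an isomorphism over $\Gr^\lambda$.

The morphism $\calS(\iota)$ is also an isomorphism over $\Gr^\lambda$. The morphism $\epsilon_{\varpi_i,i} \star \id$ is nonzero there, by \eqref{eqn:convolution} and Proposition~\ref{prop:divisors}(1). Composing these two morphisms with $p[1]$ thus gives a nonzero element of the line $\Hom^1(\IC_\lambda,\IC(D_{\lambda,i}))$.
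\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

By \eqref{eqn:surjective} and Proposition~\ref{prop:fixed}(2), it suffices to prove that
\begin{equation}\label{eqn:goal}
J_\lambda = \sum_{i \in I(\lambda)} J_{\varpi_i} \cdot A_{\lambda-\varpi_i} \qquad \text{for all } \lambda \in \bbX_+.
\end{equation}
Let $\phi \in \Rel_\lambda(V)$ be homogeneous of degree $k$. For $i \in I(\lambda)$ set $\nu_i = \lambda-\varpi_i$, and let $\iota_i : V(\lambda) \to V(\varpi_i) \otimes V(\nu_i)$ be the Cartan embedding. By Lemma~\ref{lem:dictionary}, Proposition~\ref{prop:divisors}(2) and Lemma~\ref{lem:convolution}, we have
\[
\calS(\phi) = \sum_{i \in I(\lambda)} g_i \circ (\epsilon_{\varpi_i,i} \star \id) \circ \calS(\iota_i)
\]
for some morphisms $g_i : \IC(D_{\varpi_i,i}) \star \IC_{\nu_i}[1] \to \calS(V)[2k]$.

The functor $(-) \star \IC_{\nu_i}$ is left adjoint to $(-) \star \calS(V(\nu_i)^*)$, with counit induced by the evaluation map $\ev : V(\nu_i)^* \otimes V(\nu_i) \to \C$. Let
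\[
g_i' : \IC(D_{\varpi_i,i})[1] \to \calS(V \otimes V(\nu_i)^*)[2k]
\]
be adjoint to $g_i$. By (S1) we can write $g_i' \circ \epsilon_{\varpi_i,i} = \calS(\phi_i)$, with $\phi_i \in \Cov_\calN(V(\varpi_i), V \otimes V(\nu_i)^*)$, and then
\[
\phi = \sum_{i \in I(\lambda)} (\id_V \otimes \ev) \circ (\phi_i \otimes \id) \circ \iota_i .
\]
Since $D_{\varpi_i,i}$ does not meet $O_{\varpi_i}$, we have $\epsilon_{\varpi_i,i} \circ \pi_{\varpi_i} = 0$. Hence $\phi_i$ belongs to $\Rel_{\varpi_i}(V \otimes V(\nu_i)^*)$, by Lemma~\ref{lem:dictionary}. Using \eqref{eqn:cartan}, we obtain the following identity with coordinates in $\calO(\calN) \otimes A$:
\[
\phi(x) v_\lambda = \sum_{i \in I(\lambda)} (\id_V \otimes \ev)\bigl( \phi_i(x) v_{\varpi_i} \otimes v_{\nu_i} \bigr).
\]
The coordinates of the $i$-th term lie in $J_{\varpi_i} \cdot A_{\nu_i}$. This proves \eqref{eqn:goal}. \qed

\section{Cox rings}\label{sec:cox}

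Since $\bG$ is simply connected, both $\Spr$ and the Grothendieck resolution $\bG \times^{\bB} \bb$ have Picard group $\bbX$. Their Cox rings are
\[
R_\bu = \calO(\bG \times^{\bU} \bu) \qquad \text{and} \qquad R = \calO(\bG \times^{\bU} \bb).
\]

\subsection{The Springer resolution}

Fix simple root vectors, and let $e \in \bu$ be their sum. The coordinate of $y \in \bu$ along $\alpha_i$ is $\bU$-invariant, so it defines an element $\zeta_i \in R_\bu$ of degree $-\alpha_i$. For $\beta = \sum m_i\alpha_i$ with all $m_i \geq 0$ we set $\zeta^\beta = \prod \zeta_i^{m_i}$. For a positive root $\beta$ we define dominant weights
\[
\beta^\pm = \sum_i \max(0,\pm\langle\beta,\alpha_i^\vee\rangle)\,\varpi_i,
\]
so that $\beta = \beta^+-\beta^-$.

\begin{propo}\label{prop:cox-Springer}
For each $\beta \in \fR_+$ there is a covariant $\psi_\beta \in \Cov(V(\beta^-),V(\beta^+))$ such that $\psi_\beta(e) e_{\beta^-} = e_{\beta^+}$. For any such choices, $R_\bu$ is the quotient of $A_\bu[\zeta_1,\dots,\zeta_r]$ by the relations
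\begin{equation}\label{eqn:zeta}
\zeta^\beta v_{\beta^+} = \psi_\beta(x)\, v_{\beta^-} \qquad (\beta \in \fR_+).
\end{equation}
\end{propo}

\begin{proof}
The map $\zeta^\beta v_{\beta^+}$ is $\bG$-equivariant of degree $\beta^-$. By \eqref{eqn:surjective}, the identity \eqref{eqn:zeta} holds for some covariant. The $(\bG \times \bT)$-orbit of $[1,e]$ is dense, so this identity is equivalent to $\psi_\beta(e)e_{\beta^-}=e_{\beta^+}$.

Let $\nu \in \bbX$, and suppose that $\langle\nu,\alpha_i^\vee\rangle<0$. The divisor $\zeta_i=0$ in $\Spr$ is covered by projective lines on which $\calO(\nu)$ has negative degree. Hence $(R_\bu)_\nu = \zeta_i (R_\bu)_{\nu+\alpha_i}$. Moreover, any dominant $\lambda \geq \nu$ satisfies $\lambda \geq \nu+\alpha_i$, because $\langle \lambda-\nu,\alpha_i^\vee\rangle>0$. Repeating this step, we reach the least dominant weight $\nu^* \geq \nu$, and
\[
(R_\bu)_\nu = \zeta^{\nu^*-\nu}(A_\bu)_{\nu^*}.
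\]

Let $Q$ be the quotient ring in the statement. Its component $Q_\nu$ is the sum of the images of $\zeta^{\lambda-\nu}(A_\bu)_\lambda$, for dominant $\lambda \geq \nu^*$. If $\lambda>\nu^*$, by \cite[Corollary~2.7]{St98} there is a positive root $\beta$ such that $\lambda-\beta$ is dominant and $\geq \nu^*$. Then $\lambda-\beta^+$ is dominant, and $(A_\bu)_\lambda = (A_\bu)_{\lambda-\beta^+} A_{\beta^+}$ by \eqref{eqn:surjective}. So \eqref{eqn:zeta} shows that the term indexed by $\lambda$ is contained in the term indexed by $\lambda-\beta$. By induction $Q_\nu$ is the image of $\zeta^{\nu^*-\nu}(A_\bu)_{\nu^*}$, so it maps isomorphically onto $(R_\bu)_\nu$.
\end{proof}

\subsection{Pl\"ucker vectors for all chambers}\label{ss:GG}

Set $Y = \bG \times^{\bU} \bb$. The Killing form identifies $Y$ with $T^*(\bG/\bU)$. Besides $x : Y \to \bg$, we have the map $t : Y \to \bt$ induced by $\bb \to \bb/\bu = \bt$. The points $[g,h]$ with $h \in \bt$ regular are dense in $Y$. For $\nu \in \bbX$, consider the polynomial
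\[
\delta_\nu = \prod_{\alpha \in \fR_+} \alpha^{\max(0,-\langle\nu,\alpha^\vee\rangle)} \in \calO(\bt).
\]

\begin{lem}\label{lem:GG}
\begin{enumerate}
\item For each $\nu \in \bbX$ there is a unique morphism $v_\nu : Y \to V(\nu)$ such that $v_\nu([g,h]) = \delta_\nu(h)\, g e_\nu$ for $g \in \bG$ and $h \in \bt$.
\item For each simple reflection $s$ there is an automorphism of $R$ which fixes $x$ and sends $t$ to $s(t)$. For all $\nu$, it sends $R_\nu$ to $R_{s\nu}$, and $v_\nu$ to a nonzero multiple of $v_{s\nu}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha$ be the simple root of $s$, and let $\bp \supset \bb$ be the corresponding minimal parabolic subalgebra. Write $y \mapsto \bar y$ for the projection $\bp \to \mathfrak{sl}_2$. Let $\bQ$ be the subgroup generated by $\bU$ and the subgroup $\SL_2$ attached to $\alpha$. Then $\bQ/\bU = \C^2 \smallsetminus \{0\}$, and $Y = \bG \times^{\bQ} Y'$ with
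\[
Y' = \{(a,y) \in (\C^2 \smallsetminus \{0\}) \times \bp : \bar y a \in \C a\}.
\]
At such a point we have $\bar y a = \frac{c}{2} a$, where $c=\alpha(t)$. The image of $\bar y + \frac c2$ lies in $\C a$, so there is a unique $a' \in \C^2$ such that
\[
\bar y + \tfrac c2 = \det(-,a')\, a .
\]
Taking traces gives $\det(a,a')=c$, and Cramer's rule then gives $\bar y - \frac c2 = \det(-,a)\,a'$. Hence $(a,y) \mapsto (a',y)$ is a $\bQ$-equivariant involution of the open subset $a' \neq 0$. The vector $a'$ can be prescribed freely, so the complement has codimension $2$. As $Y$ is smooth, we obtain an automorphism of $R$. It fixes $x$ and changes $c$ into $-c$, that is, $t$ into $s(t)$.

At a point $[g,h]$ with $h \in \bt$ we have $a=(1,0)$ and $a'=(0,c)$. So for $c \neq 0$ the involution sends $[g,h]$ to $[g\,\dot s\,\alpha^\vee(c), s(h)]$, where $\dot s = \left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. This shows that $R_\nu$ is sent to $R_{s\nu}$. Since $s$ permutes $\fR_+ \smallsetminus \{\alpha\}$, we have
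\[
\delta_\nu(s(h))\, \alpha(h)^{\langle\nu,\alpha^\vee\rangle} = \pm\, \delta_{s\nu}(h).
\]
Thus, if $v_\nu$ exists, its image satisfies the formula for $v_{s\nu}$ up to a nonzero constant. For dominant $\nu$ the map $[g,y] \mapsto ge_\nu$ has the required property. Both claims follow.
\end{proof}

\subsection{The cotangent bundle of the base affine space}

Let $\Omega = \bigcup_i W\varpi_i$. We call two weights $\gamma,\gamma'$ \emph{compatible} if $\langle\gamma,\alpha^\vee\rangle\langle\gamma',\alpha^\vee\rangle \geq 0$ for all roots $\alpha$. A family of pairwise compatible weights lies in every chamber $w\bbX_+$ that contains its sum. The elements of $\Omega$ in $w\bbX_+$ form a basis of this monoid. Therefore each $\nu \in \bbX$ is a sum $\gamma_1+\dots+\gamma_m$ of pairwise compatible elements of $\Omega$, uniquely up to order. We fix an order and set
\[
V[\nu] = \bigotimes_j V(\gamma_j), \qquad e_{[\nu]} = \bigotimes_j e_{\gamma_j}, \qquad v_{[\nu]} = \bigotimes_j v_{\gamma_j}.
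\]
Note that $\delta_\nu = \prod_j \delta_{\gamma_j}$.

\begin{dfn}
Let $\gamma,\gamma' \in \Omega$. A \emph{straightening covariant} for $(\gamma,\gamma')$ is an element $\Phi \in \Cov(V[\gamma+\gamma'], V(\gamma) \otimes V(\gamma')) \otimes \calO(\bt)$ such that, for all $h \in \bt$,
\[
\Phi(h,h)\, e_{[\gamma+\gamma']} = \frac{\delta_\gamma \delta_{\gamma'}}{\delta_{\gamma+\gamma'}}(h)\; e_\gamma \otimes e_{\gamma'} .
\]
\end{dfn}

The fraction is a polynomial: it is a product of powers of the roots that separate $\gamma$ from $\gamma'$.

\begin{thm}\label{thm:cox}
Straightening covariants exist. Choose one, $\Phi_{\gamma,\gamma'}$, for each incompatible pair in $\Omega$. The algebra $\calO(T^*(\bG/\bU))$ is generated by the coordinates of $x \in \bg$, $t \in \bt$ and $v_\gamma \in V(\gamma)$ for $\gamma \in \Omega$, with the following defining relations.
\begin{enumerate}
\item[(R1)] $f(x)=f(t)$ for $f \in \calO(\bg)^\bG$.
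\item[(R2)] For $\gamma \in W\varpi_i$ and a lowering covariant $\phi \in \Cov(V(\varpi_i),V(\mu))$,
\[
\phi(x)\, v_\gamma = \begin{cases} \phi_\gamma(t)\, v_\gamma & \text{if } \mu=\varpi_i,\\ 0 & \text{if } \mu<\varpi_i.\end{cases}
\]
\item[(R3)] For compatible $\gamma,\gamma'$ (possibly equal), $v_\gamma \otimes v_{\gamma'}$ lies in the Cartan component.
\item[(R4)] For incompatible $\gamma,\gamma'$, we have $v_\gamma \otimes v_{\gamma'} = \Phi_{\gamma,\gamma'}(x,t)\, v_{[\gamma+\gamma']}$.
\end{enumerate}
\end{thm}

We first treat one chamber at a time. For $w \in W$, let $Q^w$ be the algebra with generators $x$, $t$, $v_{w\varpi_1},\dots,v_{w\varpi_r}$, and with those relations (R1)--(R3) that involve only these generators.

\begin{lem}\label{lem:chamber}
The maps $x$, $t$, $v_{w\varpi_i}$ on $Y$ induce an isomorphism $Q^w \cong \bigoplus_{\nu \in w\bbX_+} R_\nu$.
\end{lem}

\begin{proof}
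We have $\phi_\gamma(s(t))=\phi_{s\gamma}(t)$, so the substitution in Lemma~\ref{lem:GG}(2) carries the presentation of $Q^w$ to that of $Q^{sw}$. We can therefore assume that $w=1$. In this case the relations hold on $Y$, by Lemma~\ref{lem:lowering} and \eqref{eqn:cartan}.

Let $\lambda \in \bbX_+$. Filter $\calO(\bb)$ by the powers of the ideal generated by $\bt^*$. The associated graded $\bB$-module is $\calO(\bt) \otimes \calO(\bu)$, and the filtration is finite in each polynomial degree. By \eqref{eqn:vanishing}, the induced filtration on $R_\lambda$ has associated graded $\calO(\bt) \otimes (A_\bu)_\lambda$. Hence $R_\lambda$ is a free graded $\calO(\bt)$-module, and $R_\lambda/\bt^*R_\lambda = (A_\bu)_\lambda$.

Setting $t=0$ in the presentation of $Q^1$ gives the presentation of Theorem~\ref{thm:main}. So $Q^1_\lambda \to R_\lambda$ is an isomorphism modulo $\bt^*$. It is surjective by the graded Nakayama lemma. As $R_\lambda$ is free, the kernel also vanishes modulo $\bt^*$, hence is zero.
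\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
By Lemma~\ref{lem:chamber}, relations (R1)--(R3) hold in $R$, and $R_\nu$ is generated over $\calO(\bg \times \bt)$ by the coordinates of $v_{[\nu]}$. The map $v_\gamma \otimes v_{\gamma'}$ is $\bG$-equivariant of degree $\gamma+\gamma'$. By complete reducibility it equals $\Phi(x,t) v_{[\gamma+\gamma']}$ for some $\bG$-equivariant $\Phi$. Such an identity holds on $Y$ if and only if it holds at the points $[1,h]$ with $h \in \bt$, that is, if and only if $\Phi$ is a straightening covariant. This proves existence, and shows that (R4) holds for any choice.

Let $Q$ be the $\bbX$-graded algebra given by the presentation. We have just constructed a morphism $Q \to R$. For $\nu \in \bbX$ set
\[
|\nu| = \sum_{\alpha \in \fR_+} |\langle\nu,\alpha^\vee\rangle|.
\]
Give the coordinates of $v_\gamma$ the size $|\gamma|$, and those of $x$ and $t$ the size $0$. The size of a monomial is the sum of the sizes of its factors. In (R4), the left-hand side has size $|\gamma|+|\gamma'|$. The right-hand side has size $|\gamma+\gamma'|$, which is strictly smaller because $\gamma,\gamma'$ are incompatible. By induction on the size, $Q$ is spanned by monomials in which the weights $\gamma$ are pairwise compatible.

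Now let $\nu \in w\bbX_+$. In such a monomial of degree $\nu$, all the weights $\gamma$ lie in $w\bbX_+$. So the first of the maps
\[
Q^w_\nu \to Q_\nu \to R_\nu
\]
is surjective. Their composition is bijective by Lemma~\ref{lem:chamber}. Hence $Q_\nu \to R_\nu$ is bijective.
\end{proof}

\begin{rmk}
By \cite{GR15}, $R$ is the associated graded of the algebra of global differential operators on $\bG/\bU$. That algebra is therefore presented by lifts of our generators, subject to lifts of the commutativity relations and of (R1)--(R4). We have not computed the lower-order terms of these lifts.
\end{rmk}

\section{The example of special linear groups}\label{sec:SLn}

\subsection{Notation}

Let $\bG=\SL_n$, with $\bB$ the upper triangular matrices. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, and write $t=(t_1,\dots,t_n)$, where $\sum t_i=0$. For $I=\{i_1<\dots<i_k\} \subset \{1,\dots,n\}$, let $\gamma_I$ be the weight of $e_{i_1} \wedge \dots \wedge e_{i_k}$. We take this vector for $e_{\gamma_I}$, and write $v_I$ for $v_{\gamma_I}$. The set $\Omega$ consists of the $\gamma_I$ with $I$ nonempty and proper. The two remaining vectors are constant:
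\[
v_\varnothing=1, \qquad v_{\{1,\dots,n\}} = e_1 \wedge \dots \wedge e_n .
\]
We denote by $\partial_m$ the contraction with the $m$-th dual basis vector, and by $z$ an indeterminate.

\subsection{The equations}

\begin{cor}\label{cor:SLn}
The algebra $\calO(T^*(\SL_n/\bU))$ is generated by the coordinates of $x \in \mathfrak{sl}_n$, $t \in \bt$ and $v_I \in \bigwedge^{|I|}\C^n$, with the following defining relations.
\begin{enumerate}
\item[(a)] For every $I$, including $I=\{1,\dots,n\}$, identically in $z$,
\[
\Bigl( \textstyle\bigwedge^{|I|}(z+x) \Bigr) v_I = \displaystyle\prod_{i \in I}(z+t_i) \cdot v_I .
\]
\item[(b)] For $I \subseteq J$, we have $\sum_{m=1}^n \partial_m v_I \otimes (e_m \wedge v_J) = 0$.
\item[(c)] If neither of $I,J$ contains the other,
\[
v_I \otimes v_J = \sum v' \otimes \Bigl( v_{I \cap J} \wedge \bigl( \textstyle\bigwedge^k p \bigr) v'' \Bigr).
\]
Here $k=|J \smallsetminus I|$, $p$ is the matrix $\prod_{i \in I \smallsetminus J}(t_i-x)$, and $\sum v' \otimes v''$ is the component in $\bigwedge^{|I|}\C^n \otimes \bigwedge^k\C^n$ of the coproduct of $v_{I \cup J}$.
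\end{enumerate}
The ring $A_\bu$ is generated by $x$ and the $v_I$ with $I=\{1,\dots,k\}$, with defining relations {\rm (a)} for $t=0$, and {\rm (b)}.
\end{cor}

\begin{proof}
The weight $\varpi_k$ is minuscule, so its lowering covariants lie in the algebra $\Cov(V(\varpi_k),V(\varpi_k))$. An element $\phi$ of this algebra is determined by its restriction to $\bt$. There it is diagonal, with entries the $W$-conjugates of $\phi_{\varpi_k}$. So $\phi \mapsto \phi_{\varpi_k}$ embeds this algebra in $\calO(\bt)^{S_k \times S_{n-k}}$. The latter is generated by $\calO(\bt)^{S_n}$ and the coefficients of $\prod_{i \leq k}(z+t_i)$. These are the images of the invariant polynomials and of the coefficients of $\bigwedge^k(z+x)$, which therefore generate the algebra of covariants. Relation (R2) for a product of covariants follows from (R2) for the factors. Thus (R1) and (R2) amount to (a).

The weights $\gamma_I,\gamma_J$ are compatible exactly when one of $I,J$ contains the other, and (b) is the classical form of (R3). This already gives the claim on $A_\bu$, by Theorem~\ref{thm:main}.

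For incompatible weights we have $\gamma_I+\gamma_J=\gamma_{I \cup J}+\gamma_{I \cap J}$. The right-hand side of (c) is an equivariant function of $(x,t)$ applied to $v_{I \cup J} \otimes v_{I \cap J}$. To see that (c) is an instance of (R4), it therefore suffices to check it at a point $[1,t]$ with $t$ regular. Set $\langle S,S'\rangle = \prod_{i \in S,\, j \in S'}(t_i-t_j)$. We have
\[
\delta_{\gamma_S}(t) = \prod_{i<j,\ i \notin S,\ j \in S}(t_i-t_j),
\]
which gives $v_S \wedge v_{S'} = \langle S,S'\rangle\, v_{S \cup S'}$ for disjoint $S,S'$. Hence
\[
\sum v' \otimes v'' = \sum_{\substack{S \sqcup S' = I \cup J\\ |S'|=k}} \langle S,S'\rangle^{-1}\, v_S \otimes v_{S'} .
\]
The operator $\bigwedge^k p$ multiplies $v_{S'}$ by $\langle I \smallsetminus J,S'\rangle$, which vanishes if $S'$ meets $I \smallsetminus J$. The product $v_{I \cap J} \wedge v_{S'}$ vanishes if $S'$ meets $I \cap J$. Only the term with $S=I$ and $S'=J \smallsetminus I$ survives. It equals
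\[
\frac{\langle I \smallsetminus J,S'\rangle\,\langle I \cap J,S'\rangle}{\langle I,S'\rangle}\; v_I \otimes v_J = v_I \otimes v_J . \qedhere
\]
\end{proof}

\begin{ex}
For $n=3$ there are $8+2+18=28$ generators. Family (a) contains $19$ quadrics, family (b) contains $6$, and family (c) contains $9$ for each of the $9$ incomparable pairs. The total is $106$. This agrees with the description of $\Spec(R)$ as the minimal nilpotent orbit closure in $\mathfrak{so}_8$, whose ideal is generated by $406-300=106$ quadrics.
\end{ex}

\end{document}
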